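\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{D}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\taumix}{\tau_{\rm mix}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\Tg}{T_{\rm g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{Cutoff and Limit Profile for the\\ Critical Mean-field Chayes-Machta Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chayes-Machta dynamics is a cluster algorithm for the random-cluster model with real cluster weight $q$. For the critical model on the complete $n$-vertex graph with $q\in(1,2)$, Blanca, Sinclair and Zhang bounded its mixing time by $O(\log n\cdot\log\log n)$, the conjectured order being $\log n$. We prove the conjecture, and we determine the worst-case total variation distance to equilibrium at all times, up to an additive $o(1)$. The dynamics has cutoff at time
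\[
\max\Big\{\frac{1}{\log\frac{q}{q-1}},\ \frac{q}{3\log\frac{q}{2(q-1)}}\Big\}\log n .
\]
The nature of the cutoff changes at $q_*\approx1.382$. Below $q_*$ the window is bounded and the profile is of Poisson type. Above $q_*$ the window has order $\sqrt{\log n}$ and the profile is Gaussian. We also show that the spectral gap is bounded away from zero. The results hold throughout the critical window.
\end{abstract}

\section{Introduction}

The \emph{random-cluster model} on a finite graph $(V,E)$, with edge probability $p$ and cluster weight $q$, gives a configuration $x\subseteq E$ the probability
\[
\mu(x)\propto p^{|x|}(1-p)^{|E|-|x|}q^{c(x)},
\]
where $c(x)$ counts the components of $(V,x)$. It contains bond percolation ($q=1$) and the graphical representations of the Ising and Potts models ($q=2,3,\dots$). For every real $q>1$ it can be sampled with the \emph{Chayes-Machta (CM) dynamics}~\cite{CM}, a reversible Markov chain whose steps have two parts:
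\begin{enumerate}[(i)]
\item every component tosses its own coin and becomes \emph{active} with probability $1/q$;
\item the graph on the active vertices is replaced by fresh bond percolation with parameter $p$.
\end{enumerate}
This paper concerns the \emph{mean-field} case, in which the graph is complete, $|V|=n$ and $p=\zeta/n$. Let $P$ be the transition matrix, and set
\[
d_n(T)=\max_x\|P^T(x,\cdot)-\mu\|_{\TV},\qquad \taumix(\eps)=\min\{T:d_n(T)\le\eps\}.
\]
The chain has \emph{cutoff} if the leading term of $\taumix(\eps)$ does not depend on $\eps\in(0,1)$.

The mean-field model has a phase transition at which a giant component appears~\cite{BGJ,LL}. For $q>2$ the transition is discontinuous, and the CM dynamics is exponentially slow around it~\cite{BS,GLP}. For $q\in(1,2]$ it is continuous and occurs at $\zeta=q$. In this range the mixing time is $\Theta(\log n)$ for every fixed $\zeta\ne q$, and it is $\Omega(\log n)$ at $\zeta=q$~\cite{BS,Bthesis}. For $\zeta=q\in(1,2)$, Blanca, Sinclair and Zhang~\cite{BSZ} proved the upper bound $O(\log n\cdot\log\log n)$. They noted that $\log\log n$ can be replaced by any function tending to infinity, and left the conjectured order $\Theta(\log n)$ open. For the related Swendsen-Wang dynamics on the complete graph, the critical Ising mixing time is $\Theta(n^{1/4})$~\cite{LNNP}, and Blanca and Song~\cite{BSong} proved cutoff at low temperatures.

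Our main result gives the asymptotics of $d_n(T)$ in the critical regime. Throughout, $q\in(1,2)$ is fixed and
\begin{equation}\label{eq:window}
\zeta=q+O(n^{-1/3}).
\end{equation}
With $\Phi$ the standard normal distribution function, define
\[
\Tc=\frac{\log n}{\log\frac q{q-1}},\qquad
\Tg=\frac{q\log n}{3\log\frac{q}{2(q-1)}},\qquad
\theta_n(T)=n\Big(1-\frac1q\Big)^T,\qquad
\phi_n(T)=\Phi\Big(\frac{T-\Tg}{\sqrt{(q-1)\Tg}}\Big).
\]
For $\theta\ge0$ and $\phi\in[0,1]$ let
\[
\Psi(\theta,\phi)=\max_{0\le\alpha\le1/2}\E\Big[\Big(1-\phi\,e^{-(1+\alpha)\theta/3}\,(1+e^2\theta)^{\Poi(\alpha e^{-2})}\Big)^{+}\Big],
\]
where $\Poi(\lambda)$ is a Poisson variable with mean $\lambda$.

\begin{theorem}\label{thm:main}
Let $q\in(1,2)$ and assume~\eqref{eq:window}. Then, as $n\to\infty$,
\[
\sup_{T\ge0}\big|d_n(T)-\Psi(\theta_n(T),\phi_n(T))\big|\to0 .
\]
In particular, $\taumix(\eps)=(1+o(1))\max\{\Tc,\Tg\}$ for every $\eps\in(0,1)$.
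\end{theorem}

The two times come from two obstructions. The coupon-collector time $\Tc$ is needed to activate every initial component. The time $\Tg$ is needed for a giant component, which shrinks by a factor of about $2(q-1)/q$ whenever it is activated, to reach size $n^{2/3}$. We have $\Tc>\Tg$ exactly when $q<q_*$, where $q_*\approx1.382$ is the root in $(1,2)$ of $(q/(q-1))^{3-q}=8$. The function $\Psi$ is continuous, $\Psi(0,\phi)=1-\phi$, and $\Psi(\theta,\phi)\ge1-\phi e^{-\theta/3}$. Theorem~\ref{thm:main} therefore gives
\[
\taumix(\eps)=
\begin{cases}
\Tc+O(1)&\text{if } q<q_*;\\
\Tg+\big(\max\{\Phi^{-1}(1-\eps),0\}+o(1)\big)\sqrt{(q-1)\Tg}&\text{if } q=q_*;\\
\Tg+\big(\Phi^{-1}(1-\eps)+o(1)\big)\sqrt{(q-1)\Tg}&\text{if } q>q_*.
\end{cases}
\]

Our second result, which is also used to prove the first, shows that the relaxation time stays bounded at criticality.

\begin{theorem}\label{thm:gap}
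Let $q\in(1,2)$ and assume~\eqref{eq:window}. The spectral gap of the CM dynamics is $\Omega(1)$.
\end{theorem}

We close the introduction with a word on the method. The coupling in~\cite{BSZ} shrinks the largest component, then matches component sizes, and then matches vertex labels. Each phase takes order $\log n$ steps, whereas Theorem~\ref{thm:main} requires these tasks to overlap. We follow a single copy of the chain and compare its components with a Poisson process. The comparison is crude, but shortly before the mixing time it leaves only a polylogarithmic amount of relative entropy. Thinning, an entropy inequality for permutations~\cite{CS}, and Theorem~\ref{thm:gap} then remove this entropy in $o(\sqrt{\log n})$ steps.

\section{Proof sketch and techniques}\label{sec:sketch}

Set $a=1/q$ and $b=1-a$, so that $b<1/2$. Constants never depend on the initial configuration, $\tO$ hides powers of $\log n$, and ``w.h.p.'' means with probability $1-o(1)$. For a graph $G$, let $L_i(G)$ be the size of its $i$-th largest component and $\cR_i(G)=\sum_{j\ge i}L_j(G)^2$. A component is \emph{small} if it has at most $n^{2/3}$ vertices, and \emph{big} otherwise. For $W\subseteq V$, let $\mu_W$ be the random-cluster measure on the complete graph on $W$ with the same $p$ and $q$. If $|V\setminus W|\le n^{1/10}$, then~\eqref{eq:window} holds with $|W|$ in place of $n$, so our estimates apply to $\mu_W$ too.

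Step $s\ge0$ takes $X_s$ to $X_{s+1}$. It activates a set $A_s$ of $m_s$ vertices and places a random graph $G_s\sim G(m_s,p)$ on it. The components of $G_s$ are \emph{born} in step $s$, and those of $X_0=x$ are \emph{initial}. A component is \emph{alive} until it is activated. Thus a component born in step $s$ is alive at time $s'>s$ with probability $b^{s'-1-s}$.

Let $\tau_v$ be the first step that activates the vertex $v$. Given $\tau=(\tau_v)$, the initial components are activated at prescribed times and all others use fresh coins. Given the vertex sets and lifetimes of the non-initial components, their edge sets are independent random graphs conditioned to be connected, exactly as under $\mu_W$. We may therefore identify configurations with partitions of the vertex set when convenient.

Let $\Pi_{x,T}$ be the law obtained by keeping each component of $x$ independently with probability $b^T$, and sampling the random-cluster model on the remaining vertices. Most of the paper is devoted to the following statement.

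\begin{theorem}\label{thm:planted}
Suppose that $T=O(\log n)$ and $nb^T=O(1)$. Then, uniformly in $x$,
\[
\sum_y\big(\phi_n(T)\,\Pi_{x,T}(y)-P^T(x,y)\big)^+\to0 .
\]
\end{theorem}

In all the lemmas below, $T$ is as in this theorem, and
\[
\omega=\log\log n,\quad J=\lceil\omega^2\rceil,\quad \Delta=\lceil(\log n)^{1/4}\rceil,\qquad t=T-\Delta,\quad t_1=t-J,\quad t_0=t-2J .
\]
Note that $e^{-cJ}\tO(1)\to0$ for every $c>0$, that $J^{11}=o(\Delta)$, and that $nb^{t_0}\le n^{o(1)}$.

\subsection{The burn-in period}

Call the largest component of each $G_s$ a \emph{leader}; ties are always broken at random. Let $\xi_s$ be the indicator that step $s$ activates the largest living leader. If there is no living leader, let $\xi_s$ be an independent Bernoulli$(a)$ variable. The $\xi_s$ are i.i.d.\ and independent of $\tau$. Put
\[
K_s=\sum_{j<s}\xi_j,\qquad \cH=\{(2b)^{K_{t_0}}\le n^{-1/3}\}=\{K_{t_0}\ge a\Tg\}.
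\]
Since $T-t_0=o(\sqrt{\log n})$, the central limit theorem gives
\begin{equation}\label{eq:H}
\Pr[\cH\mid\tau]=\Pr[\cH]=\phi_n(T)+o(1).
\end{equation}
Let $m_s'$ be the number of vertices in small components of $G_s$. We measure the distance of step $s$ from criticality by
\[
\eps_s=\frac1n\Big(|m_s-an|+(m_s-m_s')+\sqrt{\cR_1(G_s)}\Big).
\]

\begin{lemma}\label{lem:burn}
There is $c>0$ such that $\E\eps_s=O(e^{-cs}+n^{-1/3})$. Also $\E_\mu\sqrt{\cR_1}=O(n^{2/3})$. Moreover, for some constant $C$, the following hold on $\cH$ except with probability $o(1)$:
\begin{enumerate}
\item[\rm(B1)] $\eps_s\le\bar\eps_s:=(\log n)^Cn^{-1/3}b^{-(t_0-s)^+/2}$ for all $s<t$;
\item[\rm(B2)] for all $s<t$, $G_s$ has at most $(\log n)^C$ big components and $m'_s\le an+(\log n)^Cn^{2/3}$;
\item[\rm(B3)] $\eps_s\le J^2n^{-1/3}$ for all $t_1\le s<t$.
\end{enumerate}
\end{lemma}

The next lemma shows that the factor $\phi_n(T)$ in Theorem~\ref{thm:planted} is sharp.

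\begin{lemma}\label{lem:lower}
Suppose that $x$ has one component of size $\lceil n/\log^2n\rceil$ and that all its other components have size at most $3$. Then $\Pr[L_1(X_T)\ge n^{2/3}\log n]\ge1-\phi_n(T)-o(1)$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:burn}.

\subsection{Reaching a warm start}

A large component born early may reveal information about $\tau$, so we set such components aside. A small component born in step $s$ is \emph{exceptional} if its size exceeds
\[
k_s=\omega b^{-4s/5}.
\]
Let $\cE$ be the set of exceptional components alive at time $t$. Let $U=\{v:\tau_v<t\}$, let $W$ be the set of vertices of $U$ not covered by $\cE$, and let $Y$ be the restriction of $X_t$ to $W$.

\begin{lemma}\label{lem:exc}
W.h.p., $|V\setminus W|\le n^{1/10}$, no big component born before step $t_1$ is alive at time $t$, and no member of $\cE$ is alive at time $T$.
\end{lemma}

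Let $\tilde Y$ be $Y$ relabeled by a uniform permutation of $W$. Let $\tilde X_T$ be the state at time $T$ if $Y$ is replaced by $\tilde Y$ at time $t$. The relabeling has almost no effect at time $T$, and it produces a warm start.

\begin{lemma}\label{lem:labels}
$\E\,\big\|\Pr[\cH,X_T\in\cdot\mid\tau]-\Pr[\cH,\tilde X_T\in\cdot\mid\tau]\big\|_{\TV}\to0$.
\end{lemma}

\begin{lemma}\label{lem:warm}
There is an event $\cH'\subseteq\cH\cap\{|V\setminus W|\le n^{1/10}\}$, determined by $\tau$, the first $t$ steps and auxiliary randomness, such that $\Pr[\cH\setminus\cH']\to0$ and
\[
\Pr[\cH',\ \cE=\mathbf e,\ \tilde Y=y\mid\tau]\le e^{O(J^{11})}\,\alpha_\tau(\mathbf e)\,\mu_W(y)
\]
for all $\mathbf e$ and $y$, where $\alpha_\tau$ is a probability distribution.
\end{lemma}

These three lemmas are proved in Section~\ref{sec:warm}.

\subsection{Relaxation and the limit profile}

During the last $\Delta$ steps, the vertices outside $W$ join the system as their components are activated. This does not disturb the convergence provided by the spectral gap.

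\begin{lemma}\label{lem:relax}
Let $W_0\subseteq\dots\subseteq W_\Delta\subseteq V$ with $|V\setminus W_0|\le n^{1/10}$. Let $P_i$ be the CM step on $W_{i-1}$ in which $W_i\setminus W_{i-1}$ is added to the active set before percolation. There is $c>0$ such that every measure $0\le\nu\le K\mu_{W_0}$, of total mass $|\nu|$, satisfies
\[
\big\|\nu P_1\cdots P_\Delta-|\nu|\,\mu_{W_\Delta}\big\|_{\TV}=O(Ke^{-c\Delta}).
\]
\end{lemma}

The last ingredient identifies the density of $\Pi_{x,T}$.

\begin{lemma}\label{lem:profile}
Suppose that $nb^T\to\theta$, and that $x$ has $(\alpha_2+o(1))n$ components of size $2$ and $(\alpha_3+o(1))n$ components of size at least $3$. If $X\sim\mu$, then $\Pi_{x,T}(X)/\mu(X)$ converges in distribution to
\[
e^{-(\alpha_2+\alpha_3)\theta}(1+e^2\theta)^{\Poi(\alpha_2e^{-2})}.
\]
\end{lemma}

These two lemmas are proved in Section~\ref{sec:relax}. We now deduce the theorems.

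\begin{proof}[Proof of Theorem~\ref{thm:planted}]
Fix $\tau$, a value $\mathbf e$ of $\cE$, and the times at which the members of $\mathbf e$ are next activated. Given $\tau$ and $\cE$, these times are independent of $\cH'$ and $\tilde Y$. Let $W_i$ consist of $W$ and all vertices activated in steps $t,\dots,t+i-1$. Apply Lemma~\ref{lem:relax} to $\nu=\Pr[\cH',\cE=\mathbf e,\tilde Y\in\cdot\mid\tau]$, with $K=e^{O(J^{11})}\alpha_\tau(\mathbf e)$ from Lemma~\ref{lem:warm}. After averaging over the activation times and summing over $\mathbf e$, the total error is $e^{O(J^{11})-c\Delta}=o(1)$.

By Lemma~\ref{lem:exc}, w.h.p.\ $W_\Delta=\{v:\tau_v<T\}$. Let $\Pi^\tau$ be the law that agrees with $x$ on $\{v:\tau_v\ge T\}$ and is the random-cluster measure on the other vertices. Using Lemma~\ref{lem:labels} and~\eqref{eq:H}, we obtain
\[
\E\,\big\|\Pr[\cH,X_T\in\cdot\mid\tau]-\phi_n(T)\,\Pi^\tau\big\|_{\TV}\to0 .
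\]
The theorem follows because $\E\,\Pi^\tau=\Pi_{x,T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat an arbitrary sequence $T=T(n)$, and we may pass to subsequences. Suppose first that $T=O(\log n)$, $\theta_n(T)\to\theta<\infty$ and $\phi_n(T)\to\phi$. Consider initial states as in Lemma~\ref{lem:profile}. By that lemma and Theorem~\ref{thm:planted},
\begin{align}
\|P^T(x,\cdot)-\mu\|_{\TV}=\sum_y\big(\mu(y)-P^T(x,y)\big)^+
&\le\sum_y\big(\mu(y)-\phi\,\Pi_{x,T}(y)\big)^++o(1)\label{eq:upper}\\
&\to\E\Big[\big(1-\phi e^{-(\alpha_2+\alpha_3)\theta}(1+e^2\theta)^{\Poi(\alpha_2e^{-2})}\big)^+\Big].\notag
\end{align}
Since $2\alpha_2+3\alpha_3\le1$, we have $\alpha_2+\alpha_3\le(1+\alpha_2)/3$. So the limit is at most $\Psi(\theta,\phi)$.

For the lower bound, let $\alpha$ attain the maximum defining $\Psi(\theta,\phi)$. Take $x$ as in Lemma~\ref{lem:lower}, with $\alpha_2=\alpha$ and $\alpha_3=(1-2\alpha)/3$. By Lemma~\ref{lem:burn}, the event $\{L_1\ge n^{2/3}\log n\}$ has probability $o(1)$ under both $\mu$ and $\Pi_{x,T}$. On its complement, $P^T(x,\cdot)$ has mass at most $\phi+o(1)$. By Theorem~\ref{thm:planted} it therefore agrees there with $\phi\,\Pi_{x,T}$, up to $o(1)$ in total variation. Hence~\eqref{eq:upper} holds with equality, and $d_n(T)\to\Psi(\theta,\phi)$.

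The remaining cases follow because $d_n$ is non-increasing. If $\theta_n(T)\to\infty$, both quantities in the theorem tend to $1$, as $\Psi(\theta,\phi)\ge1-e^{-\theta/3}$. If $T\ge2\max\{\Tc,\Tg\}$, both tend to $\Psi(0,1)=0$.
\end{proof}

\begin{remark}
The endpoint $q=2$ is not covered. There $2b=1$, the largest component no longer contracts, and the mixing time is expected to have order $n^{1/4}$~\cite{BSZ}.
\end{remark}

\section{Random graph estimates}\label{sec:rg}

Let $w=p/(1-p)$, so that $wan=1+O(n^{-1/3})$. Let $\cZ_r(m)=\sum_Hw^{|H|}r^{c(H)}$, where $H$ ranges over the graphs on $m$ labeled vertices and $|H|$ is the number of edges. In particular $\cZ_1(m)=(1+w)^{\binom m2}$.

We use the classical description of component counts as conditioned Poisson variables; see~\cite{ABT}. A \emph{size list} is a finitely supported sequence $\by=(y_k)_{k\ge1}$, where $y_k$ counts components of size $k$. Write $|\by|=\sum ky_k$ and $\cR_1(\by)=\sum k^2y_k$. Define
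\[
\lambda_k=\frac{(ew)^{-k}}{k!}\sum_{H\text{ connected on }[k]}w^{|H|},\qquad
\bar\lambda=\sum_{k\le n^{2/3}}\lambda_k,\qquad
\cW_r(\by)=e^{-r\bar\lambda}\prod_k\frac{(r\lambda_k)^{y_k}}{y_k!},
\]
and
\[
Z_r(m)=\sum_{|\by|=m}\cW_r(\by)=\frac{e^{-r\bar\lambda}\,\cZ_r(m)}{(ew)^m\,m!}.
\]
The size list of the random-cluster model with weight $r$ on $m$ vertices has law $\cW_r(\by)/Z_r(m)$. We have $\cW_r*\cW_{r'}=\cW_{r+r'}$. Restricted to lists with no big parts, $\cW_r$ is the law of independent $\Poi(r\lambda_k)$ variables. If each component of $G(m,p)$ is selected with probability $r$, then the selected and unselected components have size lists $\by$ and $\by'$ with probability
\begin{equation}\label{eq:split}
\cW_r(\by)\,\cW_{1-r}(\by')/Z_1(m),\qquad |\by|+|\by'|=m .
\end{equation}

We quote two facts.

\begin{lemma}[{\cite[Lemma 2.16]{Bthesis}; see \cite[Lemma 3.4]{BSZ}}]\label{lem:R2}
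Uniformly in the edge probability, $\E\,\cR_2(G(m,p))=O(m^{4/3})$. In particular, for $m\le2n$ the expected number of big components is $O(1)$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 5]{Bol}}]\label{lem:count}
There is an absolute constant $C$ such that, for all $j,k\ge1$, at most $k^{k-2}(Ck^3/j)^{j/2}$ connected graphs on $[k]$ have $k-1+j$ edges.
\end{lemma}

Summing over $j$ and using Cayley's formula gives
\begin{equation}\label{eq:lambda}
\lambda_k=\frac{k^{k-2}e^{-k}}{w\,k!}\,\beta_k,\qquad 1\le\beta_k\le1+O(k^{3/2}/n)\,e^{O(k^3/n^2)}.
\end{equation}
Thus for $k\le n^{2/3}$ we have $\lambda_k=\Theta(nk^{-5/2})$, and graphs other than trees contribute $O(1/k)$ to $\lambda_k$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:giant}
Let $m\le n$, $G\sim G(m,p)$ and $d=(m-an)^+$.
\begin{enumerate}[(a)]
\item For $k\le n^{2/3}$, the expected number of components of size $k$ in $G$ is $O(nk^{-5/2})$.
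\item There is a number $\ell(m)\ge0$ such that $\E|L_1(G)-\ell(m)|=O(n^{2/3})$ and
\[
\max\{d,\ 2d-O(d^2/n)\}-O(n^{2/3})\le\ell(m)\le2d+O(n^{2/3}).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Z}
Let $1\le M\le\log n$.
\begin{enumerate}[(a)]
\item For fixed $r>0$ and fixed $M$, we have $Z_r(m)=\Omega(n^{-2/3})$ whenever $|m-ran|\le Mn^{2/3}$.
\item For $r\in[1/2,2]$ and every $m$, the lists with $|\by|=m$ and $\cR_1(\by)\le M^2n^{4/3}$ have total $\cW_r$-weight at most $n^{-2/3}e^{O(M^5)}$.
\item If $|m-an|\le Mn^{2/3}$, then $|\log(n^{2/3}Z_1(m))|=O(M^3)$.
\end{enumerate}
\end{lemma}

\section{The burn-in period: proofs}\label{sec:burn}

As in~\cite[Section 5.4]{BSZ}, we track the total size of the leaders and the sum of squares of the other components. The observation that large components merge and do not multiply goes back to~\cite{BS,Bthesis}.

\subsection{Shrinking the leaders: proof of Lemma~\ref{lem:burn}}

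At time $s$, let $I_s$ be the total size of the living initial components, $B_s$ the total size of the living leaders, and $Q_s$ the sum of the squared sizes of all other components. Then $\E I_s=nb^s$. By Lemma~\ref{lem:R2}, $\E Q_{s+1}\le b\,\E Q_s+O(n^{4/3})$, so $\E Q_s=O(n^{4/3})$. If $B_s'$ is the total size of the leaders activated in step $s$, it follows that
\[
m_s-an=B_s'-aB_s+e_s,\qquad \E|e_s|=O(nb^s+n^{2/3}).
\]
Let
\[
D_s=|L_1(G_s)-\ell(m_s)|+n^{-2/3}\cR_2(G_s)+n^{2/3},\qquad N_s=2|e_s|+C_0D_s,
\]
where $C_0$ is a large constant. Then $\E D_s=O(n^{2/3})$ and $\E N_s=O(nb^s+n^{2/3})$. Since $B'_s-aB_s\le bB'_s$, Lemma~\ref{lem:giant}(b) gives
\begin{equation}\label{eq:leader}
L_1(G_s)\le2bB_s'+N_s,\qquad B_{s+1}\le B_s-(1-2b)B_s'+N_s .
\end{equation}
Moreover, $|m_s-m'_s-\ell(m_s)|\le D_s$, and $G_s$ has at most $n^{-2/3}D_s$ big components. So (B2) follows from Markov's inequality and the lower bound on $\ell$. We also get $n\eps_s=O(B_s+N_s)$.

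The conditional mean of $B_s'$ is $aB_s$. So for some $c>0$ and every event $\mathcal A$ determined by time $s$,
\begin{equation}\label{eq:drift}
\E[B_{s+1};\mathcal A]\le e^{-c}\,\E[B_s;\mathcal A]+O(nb^s+n^{2/3}).
\end{equation}
This proves the bound on $\E\eps_s$, after decreasing $c$. As $\sqrt{\cR_1(X_s)}\le I_s+B_s+\sqrt{Q_s}$, letting $s\to\infty$ proves the bound on $\E_\mu\sqrt{\cR_1}$.

We next show that one leader carries almost all of $B_s$. W.h.p.\ $N_s=\tO(nb^s+n^{2/3})$ for all $s\le T$. Regard the leaders activated in a step as merging into the leader born in that step, so that every leader has one living descendant at each later time. In each step, two distinct lines of descent merge with probability $a^2$. There are at most $T$ leaders. Hence, if $h$ is a large multiple of $\log\log n$, then w.h.p., for every $s\le T$, all leaders alive at time $(s-h)^+$ have the same descendant at time $s$. By the first inequality in~\eqref{eq:leader}, the total size of the leaders not descended from them increases by at most $N_i$ in step $i$. So the leaders at time $s$ other than the largest have total size at most
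\[
\sum_{(s-h)^+\le i<s}N_i=\tO(nb^s+n^{2/3}).
\]
Now~\eqref{eq:leader} gives $B_{s+1}\le(2b)^{\xi_s}B_s+\tO(nb^s+n^{2/3})$. We iterate, using $b^j(2b)^{-K_{j+1}}=O(1)$, and find that w.h.p.
\begin{equation}\label{eq:Bs}
B_s+N_s=\tO\big(n(2b)^{K_s}+n^{2/3}\big)\quad\text{for all }s\le T .
\end{equation}

On $\cH$ this gives (B1) for $s\ge t_0$. For $s<t_0$ we use the fact that a random walk with negative drift has an almost surely finite supremum. If $(2b)^a>b^{1/2}$, then $\max_{s\le t_0}(2b)^{K_s-K_{t_0}}b^{(t_0-s)/2}$ is tight, and (B1) follows on $\cH$. Otherwise $(2b)^a<b^{2/5}$, so $\max_s(2b)^{K_s}b^{-2s/5}$ is tight. Then (B1) follows because $b^{t_0}\le n^{-1+o(1)}$ implies $b^{2s/5}\le n^{-1/3}b^{-(t_0-s)/2}$.

Finally, apply~\eqref{eq:drift} from time $t_0$ on, with $\mathcal A=\{B_{t_0}\le(\log n)^Cn^{2/3}\}$. By~\eqref{eq:Bs}, $\Pr[\cH\setminus\mathcal A]\to0$. For $s\ge t_1=t_0+J$ we get $\E[\eps_s;\mathcal A]=O(n^{-1/3})$. By Markov's inequality and a union bound, (B3) fails on $\mathcal A$ with probability $O(1/J)$.\qed

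\subsection{A surviving large component: proof of Lemma~\ref{lem:lower}}

Treat the largest initial component as a leader, and count the other initial components in $Q_s$. Then~\eqref{eq:leader} still holds, and now w.h.p.\ $N_s=\tO(n^{2/3})$ for all $s\le T$. Let $H_s$ be the size of the descendant of this leader at time $s$. As above, the other leaders have total size $\tO(n^{2/3})$, and $H_s\le2H_0$. When the descendant is activated, $m_s-an=bH_s\pm\tO(n^{2/3})$, so Lemma~\ref{lem:giant}(b) gives
\[
H_{s+1}\ge2b\big(1-O(\log^{-2}n)\big)H_s-\tO(n^{2/3}).
\]
In the other steps $H_{s+1}=H_s$. The number of activations of the descendant is binomial with parameters $T$ and $a$. It is at most $a\Tg-\Delta$ with probability $1-\phi_n(T)-o(1)$. In that case
\[
H_T\ge\tfrac12(2b)^{-\Delta}n^{-1/3}H_0-\tO(n^{2/3})\ge n^{2/3}\log n,
\]
since $(2b)^{-\Delta}$ exceeds every power of $\log n$.\qed

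\section{Reaching a warm start: proofs}\label{sec:warm}

\subsection{Exceptional components: proof of Lemma~\ref{lem:exc}}

By Lemma~\ref{lem:giant}(a), the expected number of members of $\cE$ alive at time $T$ is
\[
\sum_{s<t}b^{T-1-s}\,O(nk_s^{-3/2})=O(\omega^{-3/2})\sum_sb^{s/5}=o(1).
\]
Likewise $\E\sum_{C\in\cE}|C|^{1/4}=\sum_{s<t}b^{t-1-s}O(nk_s^{-5/4})=O(tnb^t)\le n^{o(1)}$. Since $\sum|C|\le(\sum|C|^{1/4})^4$ and $\E|V\setminus U|=nb^t$, w.h.p.\ $|V\setminus W|\le n^{1/10}$. By Lemma~\ref{lem:R2}, the expected number of big components born before step $t_1$ and alive at time $t$ is $O(b^J)$.\qed

\subsection{Active sets are balanced}

Give each vertex $v\in U$ the \emph{color} $\tau_v$. Conditionally on $\tau$, the process on the activated vertices is invariant under color-preserving permutations. It therefore suffices to track color counts, as is done with a fixed partition in~\cite{LNNP,BSong}.

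Let $U_c$ be the class of color $c$ and $\pi(c)=|U_c|/|U|$, ignoring empty classes. Write $\|\cdot\|$ for the norm of $L^2(\pi)$. For $S\subseteq U$ define a function on colors by
\[
\Gamma(S)(c)=\frac{|S\cap U_c|}{|U_c|}-\frac{|S|}{|U|}.
\]
It has $\pi$-mean zero and is additive in $S$. Bounding variances by second moments, we have
\begin{equation}\label{eq:Gamma}
\Gamma(U)=0,\qquad\|\Gamma(S)\|^2\le\frac{|S|}{|U|},\qquad\sum_{v\in U}\|\Gamma(\{v\})\|^2\le\frac t{|U|}.
\end{equation}
For $s<t$ put $g_s=\Gamma(A_s)$, $r_s=b^{t-1-s}$ and $\delta_s=\omega b^{2s/5}+n^{-2/5}$.

\begin{lemma}\label{lem:colors}
W.h.p., $\|g_s\|\le\delta_s$ for all $s<t$, and $\|\sum_{s<t}r_sg_s\|\le n^{-1/2}\log^2n$.
\end{lemma}

\begin{proof}
Let $\eta_j=\cR_1(G_j)/m_j^2\le1$, with $\eta_j=0$ if $m_j=0$. Considering the cases $m_j\ge an/2$ and $m_j<an/2$ shows that $\eta_j\le2q\eps_j$. By Lemma~\ref{lem:burn} and $t=O(\log n)$, there is $c>0$ with $\E\eta_j=O(e^{-2cj})$ for all $j<t$. Fix a large $K$. Let $\chi_s$ be the indicator that $|U|\ge n/2$ and that $\eta_j\le Ke^{-cj}$ for all $j<s$. Then $\Pr[\chi_t=0]=O(1/K)+o(1)$. Set $u_s=\E[\chi_s\|g_s\|^2]$.

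Given $\tau$, the past, $A_j$ and the component sizes of $G_j$, a component of size $k$ is a uniform $k$-subset of $A_j$. Sampling without replacement has no larger variance than sampling with replacement. So the conditional mean of $\sum_{C\in G_j}\|\Gamma(C)\|^2$ is at most $\eta_j\|g_j\|^2+t/|U|$, and
\begin{equation}\label{eq:energy}
\E\Big[\chi_{j+1}\sum_{C\in G_j}\|\Gamma(C)\|^2\Big]\le Ke^{-cj}u_j+2t/n .
\end{equation}
Let $U_{\ge s}=\bigcup_{c\ge s}U_c$. Since $\Gamma(U)=0$,
\[
g_s=\sum_C\big(\mathbf 1\{C\subseteq A_s\}-a\big)\Gamma(C)+\big(\Gamma(U_s)-a\Gamma(U_{\ge s})\big),
\]
where $C$ ranges over the non-initial components of $X_s$. Given $\tau$ and the past, the summands are independent and centered. The last bracket has squared norm at most $4I_s/|U|$. Hence
\[
u_s\le8b^s+\sum_{j<s}b^{s-1-j}\big(Ke^{-cj}u_j+2t/n\big).
\]
The ratios $\hat u_s=u_s/(b^s+t/n)$ thus satisfy $\hat u_s\le O(1)+O(K)\sum_{j<s}e^{-cj}\hat u_j$. By the discrete Gronwall inequality, $u_s=O_K(b^s+t/n)$. Therefore $\sum_{s<t}u_s/\delta_s^2\to0$, which proves the first claim on $\{\chi_t=1\}$.

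For the second claim, let $\Xi_s=\sum_{C\in G_s}(\mathbf 1\{C\text{ alive at time }t\}-r_s)\Gamma(C)$. The non-initial components of $X_t$ partition $U$, so $\sum_sr_sg_s=-\sum_s\Xi_s$. If $r_s\le n^{-1/2}$, then by~\eqref{eq:Gamma} and Cauchy--Schwarz,
\[
\E\|\Xi_s\|\le2r_s\,\E\sum_{v\in U}\|\Gamma(\{v\})\|\le2\sqrt{t/n}.
\]
Otherwise $s=\Omega(\log n)$, and~\eqref{eq:energy} gives $\E[\chi_{s+1}\|\Xi_s\|^2]=O_K(b^te^{-cs}+t/n)=O_K(t/n)$. Thus $\E[\chi_t\|\sum_s\Xi_s\|]=O_K(t^{3/2}n^{-1/2})$. Apply Markov's inequality, and let $n$ and then $K$ tend to infinity.
\end{proof}

\subsection{Comparison with a Poisson process}

The \emph{type} of a component is the multiset of the colors of its vertices. Let $\Lambda$ be the measure on small types that gives size $k$ the mass $\lambda_k$, with the $k$ colors drawn independently from $\pi$. Let $\pi_s$ be the empirical color distribution of $A_s$ (or $\pi$ if $A_s=\emptyset$), and put
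\[
d_s=wm_s',\qquad z_s=d_se^{1-d_s}\le1 .
\]
Let $\mathcal G$ be the event that (B1)--(B3), the first two conclusions of Lemma~\ref{lem:exc}, and the conclusions of Lemma~\ref{lem:colors} all hold.

Let $t'\in\{t_1,t\}$. The \emph{record up to time $t'$} lists, for each $s<t'$, the color counts of $A_s$, the sizes of the big components of $G_s$, and which of these are alive at time $t'$. Given $\tau$, it determines $m_s,m'_s,\pi_s,g_s$ and $z_s$. The number of records compatible with $\mathcal G$ is at most some $\mathcal N=e^{\tO(1)}$. Given $\tau$, call a record $\rho$ \emph{typical} if it is compatible with $\mathcal G$ and
\[
\Pr[\cH,\text{ the record is }\rho\mid\tau]\ge\frac1{n\mathcal N}.
\]
The probability that $\cH$ occurs with an atypical record is $o(1)$. Write $\Pr_\rho$ for the conditional law given $\tau$, $\cH$ and the record $\rho$.

The \emph{free model} of $\rho$ is defined as follows, independently for each $s<t'$. The number of components of size $k\le n^{2/3}$ with birth step $s$ is $\Poi(b^{t'-1-s}\lambda_kz_s^k)$, independently over $k$. To these we add the big components born in step $s$ that $\rho$ lists as alive. All their vertices receive independent colors from $\pi_s$.

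\begin{lemma}\label{lem:free}
Let $\rho$ be typical. Under $\Pr_\rho$, the law of the birth steps and types of the non-initial components of $X_{t'}$ is at most $e^{\tO(1)}$ times their law in the free model.
\end{lemma}

\begin{proof}
Reveal the lifetime of each component at its birth, so that $A_s$ is determined by $\tau$ and the earlier steps. Fix $s$, suppose that $A_s$ has the recorded color counts, and drop the index $s$.

Suppose the record lists $j=\tO(1)$ big sizes. The expected number of $j$-tuples of components with these sizes is at most $n^j$. Given such a tuple, the rest of the graph is $G(m',p)$. So the probability of seeing these big sizes together with the small size list $\by$ is at most $n^j\cW_1(\by)/Z_1(m')$.

Compare $\cW_1(\by)/Z_1(m')$ with the probability of $\by$ under independent $\Poi(\lambda_kz^k)$ counts. The case $m'=0$ is trivial. Otherwise the logarithm of the ratio is
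\[
\sum_{k\le n^{2/3}}\lambda_kz^k+\log\frac{(ew/z)^{m'}m'!}{(1+w)^{\binom{m'}2}}
\le\frac1w\sum_{k\ge1}\frac{k^{k-2}}{k!}(de^{-d})^k-\frac{d-d^2/2}{w}+O(\log n),
\]
by~\eqref{eq:lambda} and Stirling's formula. The series is the generating function of labeled trees. It equals $d_*-d_*^2/2$, where $d_*\le1$ solves $d_*e^{-d_*}=de^{-d}$. If $d\le1$, the first two terms cancel. If $d>1$, then $1-d_*=d-1+O((d-1)^2)$, so they add up to $O(n(d-1)^3)$. By (B2) this is $\tO(1)$.

Given the sizes, the colors are independent samples from $\pi_s$ conditioned on having the counts of $A_s$. These counts are the most likely ones, so they have probability at least $(n+1)^{-t}$. Removing the conditioning therefore costs a factor $e^{\tO(1)}$. Each small component survives to time $t'$ independently with probability $b^{t'-1-s}$, and we bound by $1$ the probability that the big ones survive as recorded. Now multiply these conditional bounds over $s<t'$, sum over the components that do not survive, and divide by the probability of the conditioning event.
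\end{proof}

In the free model, the types of the small non-exceptional components form a Poisson process. Its intensity is $f\Lambda$, where
\[
f=\sum_{s<t'}b^{t'-1-s}f_s,\qquad f_s(c_1,\dots,c_k)=\mathbf 1\{k\le k_s\}\prod_{i=1}^k\big(z_s+\gamma_sg_s(c_i)\big),
\]
and $\gamma_s=z_s|U|/m_s$ (or $0$ if $m_s=0$). Here we used $\pi_s/\pi=1+g_s|U|/m_s$. Let $\|\cdot\|_\Lambda$ be the norm of $L^2(\Lambda)$. Let $\bar f$ be the average of $f$ over the colors, which is a function of $k$ alone.

\begin{lemma}\label{lem:intensity}
For typical $\rho$ we have $\|\bar f-q\|_\Lambda=\tO(1)$. If $t'=t$, then also $\|f-q\|_\Lambda=\tO(1)$.
\end{lemma}

\begin{proof}
Write $\hat g(c_1,\dots,c_k)=\sum_ig(c_i)$. We claim that
\begin{equation}\label{eq:rem}
\|f_s-1-q\hat g_s\|_\Lambda^2\le O(n\bar\eps_s^{\,3})+n^{1+o(1)}\delta_s^3 .
\end{equation}
We have $\gamma_s\le ewn=O(1)$. By (B1), $1-z_s=O(\bar\eps_s^{\,2})$ and $|\gamma_s-q|=O(\bar\eps_s)$. Let $k\le\min\{k_s,n^{2/3}\}$ and expand the product defining $f_s$ into orthogonal terms. The squared norm of $f_s-1-q\hat g_s$ in $L^2(\pi^{\otimes k})$ is
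\[
(1-z_s^k)^2+k(z_s^{k-1}\gamma_s-q)^2\|g_s\|^2+\sum_{j\ge2}\binom kj(\gamma_s\|g_s\|)^{2j}.
\]
For these $k$ we have $k\delta_s^2\le3\omega^3$. Up to constants, the three terms are therefore at most
\[
\min\{1,k\bar\eps_s^{\,2}\}^2,\qquad k\delta_s^2\min\{1,k\bar\eps_s^{\,2}\},\qquad e^{O(\omega^3)}k^2\delta_s^4 .
\]
Summing them against $\lambda_k=O(nk^{-5/2})$ gives $O(n\bar\eps_s^{\,3})$, $O(n\delta_s^2\bar\eps_s)$ and $e^{O(\omega^3)}n\delta_s^3$. For $k>k_s$ the squared norm is $1+q^2k\|g_s\|^2$. As $k_s\ge\delta_s^{-2}$, these sizes contribute $O(n\delta_s^3)$. This proves~\eqref{eq:rem}.

Now write
\[
f-q=\sum_{s<t'}b^{t'-1-s}(f_s-1-q\hat g_s)\;-\;qb^{t'}\;+\;q\sum_{s<t'}b^{t'-1-s}\hat g_s .
\]
By~\eqref{eq:rem} and the triangle inequality, the first sum has norm at most
\[
\tO(1)\sum_{s<t'}b^{(t'-s)/4}+n^{1/2+o(1)}\big(b^{3t'/5}+n^{-3/5}\big)=\tO(1).
\]
The constant $qb^{t'}$ has norm $O(\sqrt n\,b^{t'})=o(1)$. The last sum vanishes on averaging over the colors, which proves the first assertion. If $t'=t$, its norm is $O(\sqrt n)\,\|\sum_sr_sg_s\|=\tO(1)$, which proves the second.
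\end{proof}

We will combine this lemma with a standard identity. If $\mathsf F$ and $\mathsf F^*$ are the laws of Poisson processes with intensities $h\Lambda$ and $r\Lambda$, where $r$ is a constant, then
\begin{equation}\label{eq:chi}
\sum\mathsf F^2/\mathsf F^*=\exp\big(\|h-r\|_\Lambda^2/r\big).
\end{equation}

\subsection{Forgetting the labels: proof of Lemma~\ref{lem:labels}}

Write $\KL(\cdot\,\|\,\cdot)$ for relative entropy. We use the following inequality of Caputo and Salez, who note that it is equivalent to an earlier one from~\cite{BCLM}.

\begin{theorem}[{\cite[Theorem 4]{CS}}]\label{thm:CS}
Let $\sigma$ be a random permutation of a finite set. Let $A$ be an independent random subset that contains each pair of elements with probability at least $\kappa$. Given $A$ and $\sigma$, let $\sigma_A$ be a uniform permutation of $A$. Then
\[
\E\,\KL\big(\mathrm{Law}(\sigma\sigma_A\mid A)\,\|\,\mathrm{unif}\big)\le(1-\kappa)\,\KL\big(\mathrm{Law}(\sigma)\,\|\,\mathrm{unif}\big).
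\]
\end{theorem}

Fix $\tau$ and a typical record $\rho$ up to time $t$. Let $\nu$ be the law under $\Pr_\rho$ of the pair (types in $\cE$, types in $Y$), and let $\mathsf F$ be the law of this pair in the free model. Define $\mathsf F^*$ by making two changes to the free model: the small non-exceptional components get intensity $q\Lambda$, and the big components get independent colors from $\pi$.

The living big components were born in steps $s\ge t_1$, so by (B1) they contain $\tO(n^{2/3})$ vertices. For these steps $\|\pi_s/\pi-1\|^2\le n^{-4/5+o(1)}$. They therefore contribute a factor $1+o(1)$ to $\sum\mathsf F^2/\mathsf F^*$. By Jensen's inequality, Lemmas~\ref{lem:free} and~\ref{lem:intensity}, and~\eqref{eq:chi},
\[
\KL(\nu\,\|\,\mathsf F^*)\le\log\sum\nu^2/\mathsf F^*=\tO(1).
\]

Condition $\mathsf F^*$ on having the total color counts of $U$. This can only decrease the relative entropy, since $\nu$ is supported on that event. Then lift both laws to labeled partitions, uniformly given the types. By color symmetry, $\nu$ lifts to the true law of $(\cE,Y)$. Under the lift of the conditioned $\mathsf F^*$, the law of $Y$ given $\cE$ is invariant under all permutations of $W$, because its colors are uniformly arranged given its sizes. Among invariant laws, the symmetrization minimizes the relative entropy. The chain rule therefore gives
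\begin{equation}\label{eq:KL}
\E_\rho\,\KL\big(\mathrm{Law}(Y\mid\cE)\,\|\,\mathrm{Law}(\tilde Y\mid\cE)\big)=\tO(1).
\end{equation}

Now fix $\cE$ as well. Each step after time $t$ is a kernel $P'$ that commutes with the permutations of $W$, and it activates any two vertices of $W$ together with probability at least $a^2$. Let $X$ have any law $\varphi$, and let $\bar\varphi$ be the symmetrization of $\varphi$ over $W$. Write $X=\sigma X^\circ$, where $X^\circ$ is a fixed representative of the orbit of $X$, and $\sigma$ is uniform among the permutations of $W$ taking $X^\circ$ to $X$. Then
\[
\KL(\varphi\,\|\,\bar\varphi)=\E\,\KL\big(\mathrm{Law}(\sigma\mid X^\circ)\,\|\,\mathrm{unif}\big).
\]
Perform a step from $X^\circ$, with active set $A$ and outcome $X'$. The percolation sub-step is invariant under permutations of $A$, so $\sigma\sigma_{A\cap W}X'$ has law $\varphi P'$. If $\sigma$ is replaced by a uniform permutation, it has law $\bar\varphi P'=\overline{\varphi P'}$. By data processing and Theorem~\ref{thm:CS},
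\[
\KL(\varphi P'\,\|\,\bar\varphi P')\le(1-a^2)\,\KL(\varphi\,\|\,\bar\varphi).
\]
After $\Delta$ steps the bound~\eqref{eq:KL} becomes $(1-a^2)^\Delta\,\tO(1)=o(1)$. Apply Pinsker's inequality and average over $\cE$, $\rho$ and $\tau$.\qed

\subsection{The component sizes: proof of Lemma~\ref{lem:warm}}

Fix $\tau$ and a typical record $\rho$ up to time $t_1$, and work under $\Pr_\rho$.

\emph{Components born before step $t_1$.} By Lemma~\ref{lem:free}, the birth steps and types of the small non-initial components of $X_{t_1}$ have relative entropy $\tO(1)$ with respect to a Poisson process. Those still alive at time $t$ form an independent thinning with retention probability $b^J$.

This thinning divides the relative entropy by at least $\lfloor b^{-J}\rfloor$. Indeed, one can extract $\lfloor b^{-J}\rfloor$ disjoint thinnings at once. Under the Poisson law they are independent, and relative entropy with respect to a product measure is superadditive. So the survivors are within $o(1)$, in total variation, of the thinned free model.

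In that model the exceptional and non-exceptional components are independent. By Lemma~\ref{lem:intensity} and~\eqref{eq:chi}, the size list of the non-exceptional ones is within $o(1)$ of independent $\Poi(qb^J\lambda_k)$ counts. All members of $\cE$ are born before step $t_1$, since $k_s>n^{2/3}$ for $s\ge t_1$.

Let $\by_{\rm old}$ be the size list of the small non-exceptional components born before step $t_1$ and alive at time $t$. By rejection sampling on the pair (types in $\cE$, $\by_{\rm old}$), we can discard an event of probability $o(1)$ so that, on what remains, the law of this pair is at most $\alpha_\rho\otimes\cW_{qb^J}$. Here $\alpha_\rho$ is a probability distribution.

\emph{Components born later.} For $t_1\le s<t$, let $\by_s$ be the size list of the components of $G_s$ alive at time $t$. Reveal lifetimes at birth, and condition on the steps before $s$, which determine $m_s$. If $s\le t-2$, then $1-r_s>1/2$. So~\eqref{eq:split} and parts (b) and (c) of Lemma~\ref{lem:Z}, with $M=J^2$, show that
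\[
\Pr\nolimits_\rho\big[\by_s=\by,\ \eps_s\le J^2n^{-1/3}\ \big|\ \text{earlier steps}\big]\le e^{O(J^{10})}\,\cW_{r_s}(\by).
\]
For $s=t-1$ we have $r_s=1$, and part (c) gives the bound $n^{2/3}e^{O(J^6)}\cW_1(\by)$.

\emph{Conclusion.} Let $\cH'$ be the event that $\cH\cap\mathcal G$ holds, the record up to time $t_1$ is typical, and the outcome was not discarded. Then $\Pr[\cH\setminus\cH']\to0$. On $\cH'$ the size list of $Y$ is $\by_{\rm old}+\sum_{t_1\le s<t}\by_s$. Since $qb^J+\sum_{t_1\le s<t}r_s=q$, multiplying the bounds and convolving gives
\[
\Pr\nolimits_\rho\big[\cH',\ \cE\text{ has types }\mathbf e,\ Y\text{ has size list }\by\big]\le e^{O(J^{11})}\,\alpha_\rho(\mathbf e)\,n^{2/3}\,\cW_q(\by).
\]
By Lemma~\ref{lem:burn}, at least half of $Z_q(|W|)$ comes from lists with $\cR_1=O(n^{4/3})$. So $Z_q(|W|)=O(n^{-2/3})$ by Lemma~\ref{lem:Z}(b). Hence $n^{2/3}\cW_q(\by)$ is at most a constant times the $\mu_W$-probability of the list $\by$.

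Finally, $\cH'$ is invariant under color-preserving permutations, so $\cE$ is uniformly labeled given its types. Both $\tilde Y$ and a sample from $\mu_W$ are uniformly labeled given their size lists. The bound therefore lifts to labeled partitions. Averaging over $\rho$ proves the lemma.\qed

\section{Relaxation and the limit profile: proofs}\label{sec:relax}

Both proofs use the estimate
\begin{equation}\label{eq:ratio}
\cZ_q(m+1)/\cZ_q(m)=qe\,\big(1+O(n^{-1/3})\big)\qquad\text{for }n-n^{1/10}\le m\le n .
\end{equation}
To see this, apply the activation sub-step to the random-cluster model on $m$ vertices. The inactive part is a given graph $H$, and the remaining vertices form the active set $A$, with probability
\begin{equation}\label{eq:inactive}
w^{|H|}(q-1)^{c(H)}(1+w)^{\binom{|A|}2}/\cZ_q(m).
\end{equation}
In the model on $m+1$ vertices, the last vertex is active with probability $1/q$. Summing the same formula over the graphs $H$ that avoid it gives $\cZ_q(m+1)/q=\cZ_q(m)\,\E(1+w)^{|A|}$. By Lemma~\ref{lem:burn}, $\E\big||A|-am\big|=O(n^{2/3})$, and~\eqref{eq:ratio} follows.

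\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Let $S=W_i\setminus W_{i-1}$ and $j=|S|$. For a configuration $y$ on $W_i$, let $A$ be the set produced by the activation sub-step from $y$. By~\eqref{eq:inactive},
\[
\frac{(\mu_{W_{i-1}}P_i)(y)}{\mu_{W_i}(y)}=\frac{\cZ_q(|W_i|)}{\cZ_q(|W_{i-1}|)}\,\E\Big[\mathbf 1\{S\subseteq A\}(1+w)^{\binom{|A|-j}2-\binom{|A|}2}\Big].
\]
The power of $1+w$ is at least $e^{-wj|A|}$. Also $\Pr[S\subseteq A]\ge q^{-j}$ and $\E[\,|A|\mid S\subseteq A]\le an+jL_1(y)$. By Jensen's inequality and~\eqref{eq:ratio}, the ratio is at least $1-O(jn^{-1/3}+j^2L_1(y)/n)$. Lemma~\ref{lem:burn} now gives
\[
\|\mu_{W_{i-1}}P_i-\mu_{W_i}\|_{\TV}=O(j^2n^{-1/3})=O(n^{-2/15}).
\]

An optimal coupling of these two laws defines a kernel $C_i$ with $\mu_{W_{i-1}}P_iC_i=\mu_{W_i}$. Put $\nu_0=\nu$ and $\nu_i=\nu_{i-1}P_iC_i$. Then $\nu_i\le K\mu_{W_i}$, so each $C_i$ moves mass $O(Kn^{-2/15})$. Hence $\nu_\Delta$ is within $O(K\Delta n^{-2/15})$ of $\nu P_1\cdots P_\Delta$.

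Let $h_i=\nu_i/\mu_{W_i}$. The kernel $P_iC_i$ first retains only the inactive part and then applies another Markov kernel. The first operation replaces $h_{i-1}$ by its conditional expectation given the inactive part. The variance of this conditional expectation equals the covariance of $h_{i-1}$ across one stationary CM step on $W_{i-1}$. By Theorem~\ref{thm:gap}, it is at most $e^{-2c}\,\mathrm{Var}(h_{i-1})$. The second operation cannot increase the variance of a density. So $\mathrm{Var}(h_\Delta)\le K^2e^{-2c\Delta}$, and the lemma follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
We may assume that $x$ has $(\alpha_1+o(1))n$ isolated vertices. Given that $X$ contains a family $\mathcal O$ of components, the rest of $X$ is a random-cluster configuration. Hence
\begin{equation}\label{eq:density}
\frac{\Pi_{x,T}(X)}{\mu(X)}=\sum_{\mathcal O}\frac{\Pr[\text{exactly }\mathcal O\text{ is kept}]}{\mu(\text{all members of }\mathcal O\text{ are components})},
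\end{equation}
where $\mathcal O$ ranges over the families of components common to $x$ and $X$.

By symmetry, a given set of size between $3$ and $n/2$ is the vertex set of a component of $X$ with probability at most $n/\binom n3$. Also $L_1(X)\le n/2$ w.h.p. So w.h.p.\ all common components are isolated vertices or isolated edges. Let $S_1$ and $S_2$ be their numbers.

Fix $i$ and $j$, and let $\mathcal O$ consist of $i$ isolated vertices and $j$ isolated edges. By~\eqref{eq:ratio}, the denominator in~\eqref{eq:density} is
\[
q^{i+j}w^j\,\cZ_q(n-i-2j)/\cZ_q(n)=(1+o(1))\,e^{-i}(e^{-2}/n)^j .
\]
By the method of moments, $S_1/n\to\alpha_1/e$ in probability and $S_2\to\Poi(\alpha_2e^{-2})$ in distribution. The numerator is $(1+o(1))b^{(i+j)T}e^{-(\alpha_1+\alpha_2+\alpha_3)\theta}$. So the terms of~\eqref{eq:density} with given $i$ and $j$ add up to
\[
e^{-(\alpha_1+\alpha_2+\alpha_3)\theta}\,\frac{(\alpha_1\theta)^i}{i!}\binom{S_2}{j}(e^2\theta)^j ,
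\]
with an error tending to $0$ in probability. The expected total of the terms with $|\mathcal O|>L$ is the probability of keeping more than $L$ components, which is $O(1/L)$. Summing over $i$ and $j$ proves the lemma.
\end{proof}

\section{The spectral gap}\label{sec:gap}

This section uses only the estimates of Section~\ref{sec:rg}. Mark the components of $X\sim\mu$ independently with $1$, $2$ or $3$, with probabilities $b$, $1-2b$ and $b$. Let $V_i$ be the set of vertices marked $i$, and let $X^{(i)}$ be the graph on $V_i$. Given the three sets, these graphs are independent random-cluster configurations with weights $q-1$, $2-q$ and $q-1$. This is the coloring property of~\cite{BGJ}, and it follows by factoring the weight of a marked configuration.

Put $u=q-1$. The pair $(V_1,V_3)$ is exchangeable, so the conditional law of $V_3$ given $V_1$ is a reversible kernel $\mathsf Q$ on subsets of $V$. From a set $S$, it samples percolation on $V\setminus S$ and selects each component with probability $u$.

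\begin{lemma}\label{lem:Q}
All non-trivial eigenvalues of $\mathsf Q$ have modulus at most a constant $\gamma<1$.
\end{lemma}

\begin{proof}
The size $j=|S|$ is itself a Markov chain. Write $d=j-bn$, and let $d'$ be its next value. The percolation has $m=an-d$ vertices, so
\[
d'=-ud+\sum_C\big(\mathbf 1\{C\text{ selected}\}-u\big)|C| .
\]
By Lemmas~\ref{lem:R2} and~\ref{lem:giant}(b), this equals $-ud+(\xi-u)\ell$ up to an error whose absolute value has mean $O(n^{2/3})$. Here $\xi$ is Bernoulli$(u)$, and $\ell\in[0,2d^-]$ is deterministic.

Let $\mathcal V(d)=n^{-2/3}(d^-+\kappa d^+)$, with $\kappa>u$ to be chosen. If $d\ge0$, then $\E\mathcal V(d')\le(u/\kappa)\mathcal V(d)+O(1)$. If $d<0$, then by convexity of $\mathcal V$ the worst case is $\ell=2|d|$. In that case the main term is $(2-u)|d|$ with probability $u$, and $-u|d|$ otherwise. Thus
\[
\E\mathcal V(d')\le\big(\kappa u(2-u)+u(1-u)\big)\mathcal V(d)+O(1).
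\]
At $\kappa=u$ the coefficient equals $1-(1-u)^2(1+u)<1$. Taking $\kappa$ slightly larger than $u$, we get $\E\mathcal V(d')\le(1-c)\mathcal V(d)+O(1)$ for all $d$.

By~\eqref{eq:split}, the size chain moves from $j$ to $j'$ with probability $Z_u(j')Z_{1-u}(n-j-j')/Z_1(n-j)$. By parts (a) and (c) of Lemma~\ref{lem:Z}, this is $\Omega_M(n^{-2/3})$ when $j$ and $j'$ are within $Mn^{2/3}$ of $bn$. So on each sublevel set of $\mathcal V$, the transition probabilities dominate a constant multiple of one probability measure.

By Harris' theorem in the form of~\cite{HM}, this drift condition and this minorization imply that the $k$-step laws from any $d_1$ and $d_2$ are within $C(1+\mathcal V(d_1)+\mathcal V(d_2))e^{-c'k}$ in total variation. The constants depend only on those in the two conditions, and so not on $n$.

Two sets $S,S'$ of equal size can be coupled through a bijection between their complements that fixes the common part. This keeps their sizes equal and multiplies $\E|S\setminus S'|$ by $u$ in each step. We couple the sizes in $k$ steps and then use this coupling for $k$ more steps. For all $S$ and $S'$ this gives
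\[
\|\mathsf Q^{2k}(S,\cdot)-\mathsf Q^{2k}(S',\cdot)\|_{\TV}\le O(n^{1/3})e^{-c'k}+nu^k .
\]
Taking $2k$-th roots and letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $f$ have mean $0$ and variance $1$ under $\mu$, and put $f_i=\E[f(X)\mid X^{(i)}]$ for $i=1,3$. Each of $X^{(1)}$ and $X^{(3)}$ has the same joint law with $X$ as the inactive part. A CM step resamples $X$ given its inactive part. Therefore
\[
\E f_1^2=\E f_3^2=\langle f,Pf\rangle_\mu=:\beta .
\]
By conditional independence and Lemma~\ref{lem:Q},
\[
\E[f_1f_3]=\E\big[\E[f_1\mid V_1]\,\E[f_3\mid V_3]\big]\le\gamma\beta .
\]
Hence $2\beta=\E[f(X)(f_1+f_3)]\le\sqrt{2(1+\gamma)\beta}$, so $\beta\le(1+\gamma)/2$. The spectral gap is thus at least $(1-\gamma)/2$.
\end{proof}

\appendix

\section{Proofs of the random graph estimates}\label{app}

Both proofs use the identity
\begin{equation}\label{eq:Z1}
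Z_1(i)/Z_1(i+1)=ew(i+1)(1+w)^{-i}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:giant}]
The expected number of components of size $k$ in $G(m,p)$ is
\[
c_k(m)=\lambda_kZ_1(m-k)/Z_1(m).
\]
Since $ye^{1-y}\le1$, the ratio~\eqref{eq:Z1} is at most $1+O(1/n)$ for $i\le n$. So $c_k(m)=O(\lambda_k)$, which proves (a).

For (b), let $F(k)=k/(1-(1-p)^k)$ for real $k>0$, extended continuously to $0$. Then $F(0)=an+O(n^{2/3})$, $1/2\le F'\le1$, and $F(k)=F(0)+k/2+O(k^2/n)$. Put $\ell(m)=F^{-1}(m)$ if $m>F(0)$, and $\ell(m)=0$ otherwise. The stated bounds on $\ell(m)$ follow.

Let $n^{2/3}\le j\le n$ and $\ell(m)+4j\le k\le m$, so that $F(k)\ge m+2j$. For $m<i\le m+j$, \eqref{eq:Z1} gives
\[
\frac{c_k(i-1)}{c_k(i)}=\frac{1-k/i}{(1-p)^k}=1-\frac{k}{(1-p)^k}\Big(\frac1i-\frac1{F(k)}\Big)\le e^{-\Omega(j^2/n^2)} .
\]
Multiply over $i$, sum over $k$, and apply Lemma~\ref{lem:R2} to $G(m+j,p)$. We get $\Pr[L_1(G)\ge\ell(m)+4j]=O(e^{-\Omega(j^3/n^2)})$. Hence $\E(L_1(G)-\ell(m))^+=O(n^{2/3})$.

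It remains to show that $\E L_1(G)\ge\ell(m)-O(n^{2/3})$, and we may assume $\ell(m)>0$. Until more than $n^{2/3}$ vertices have been found, the exploration of a component dominates a branching process with $\mathrm{Bin}(m-\lceil n^{2/3}\rceil,p)$ offspring. This process survives with probability at least that of the Poisson branching process with the same mean. The Poisson survival probability is Lipschitz in the mean, and it equals $\ell(m)/m$ at mean $-m\log(1-p)$. So the expected number of vertices in big components is at least $\ell(m)-O(n^{2/3})$. That number of vertices is at most $L_1(G)+n^{-2/3}\cR_2(G)$, and Lemma~\ref{lem:R2} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $S_r=\sum_{k\le n^{2/3}}k\,\Poi(r\lambda_k)$, with independent summands. By~\eqref{eq:lambda} and the identity $\sum_kk^{k-1}e^{-k}/k!=1$, it has mean $ran+O(n^{2/3})$ and variance $O(n^{4/3})$. Its characteristic function satisfies
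\[
|\E e^{i\vartheta S_r}|=\exp\Big(-r\sum_{k\le n^{2/3}}\lambda_k(1-\cos k\vartheta)\Big).
\]
Keep only the terms with $k\le\pi/|\vartheta|$, and put $\vartheta=yn^{-2/3}$. This gives
\begin{equation}\label{eq:cf}
\big|\E e^{iyS_r/n^{2/3}}\big|\le\exp\big(-cr\min\{y^2,|y|^{3/2}\}\big)\qquad\text{for }|y|\le\pi n^{2/3}.
\end{equation}
By Fourier inversion, $\max_m\Pr[S_r=m]=O(n^{-2/3})$, uniformly for $r\in[1/2,2]$.

(a) Every subsequence has a further subsequence along which $(S_{r/2}-ran/2)/n^{2/3}$ converges in law. By~\eqref{eq:cf}, the limit has a real-analytic density $h$. The zeros of $h$ are isolated, so the continuous function $h*h$ is positive everywhere. By Fourier inversion and dominated convergence, along this subsequence
\[
\sup_m\Big|n^{2/3}\Pr[S_r=m]-(h*h)\Big(\frac{m-ran}{n^{2/3}}\Big)\Big|\to0 .
\]
Since $Z_r(m)\ge\Pr[S_r=m]$, part (a) follows.

(b) Such a list has at most $M^2$ big parts, each of size at most $Mn^{2/3}$. By~\eqref{eq:lambda}, the sum of $\lambda_k$ over $n^{2/3}<k\le Mn^{2/3}$ is at most $e^{O(M^3)}$. So the possible choices of big parts have total weight at most $e^{O(M^5)}$. For each choice, the small parts contribute at most $\max_i\Pr[S_r=i]=O(n^{-2/3})$.

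(c) Let $m_0=\lfloor an\rfloor$. By Lemmas~\ref{lem:R2} and~\ref{lem:giant}, $\cR_1(G(m_0,p))=O(n^{4/3})$ with probability at least $1/2$. So (a) and (b) give $Z_1(m_0)=\Theta(n^{-2/3})$. The logarithm of~\eqref{eq:Z1} is $O((wi-1)^2+1/n)$, which is $O(M^2n^{-2/3})$ for $i$ between $m_0$ and $m$. Summing these $O(Mn^{2/3})$ terms proves (c).
\end{proof}

\end{document}
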